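\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\def\QED{$\hspace*{\fill}\Box$}

\title{{\bf Secret Sharing without Extractable Randomness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings share a secret if together they determine it, while each one alone is independent of it. The usual ways of producing such strings consume uniformly random bits. Bosley and Dodis proved in 2007 that such bits are unavoidable for encrypting long messages, and asked whether they are also unavoidable for secret sharing. This paper shows that they are not. For every $b$ and every $\delta>0$ we give a polynomial-time scheme for $b$-bit secrets, with keys of length $O(b/\delta^7)$, such that every Boolean function of the key takes one value with probability above $1-\delta$ under some key distribution that makes the scheme perfectly private. Conversely, every scheme with $n$-bit keys and secrets of length at least $2\log(n+2)$ yields a bit that takes each value with probability at least $(n+2)^{-4}$. The construction reconstructs the secret with a balanced table, the device used by Calude and Zimand to produce independent strings. Simpler examples show that no access structure requires extractable randomness, and that being able to share long secrets does not suffice for encrypting a single bit.
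\end{abstract}

\section{Introduction}

To share a secret is to create independence. Starting from the secret and a random key, one computes two shares that jointly determine the secret and separately say nothing about it. With a uniformly distributed key this is easy: one share is the key, and the other is the XOR of the key and the secret. The problem becomes interesting when all we know about the distribution of the key is that it belongs to a given class. One may try to first apply a deterministic extractor, that is, a function whose output is almost uniform for every distribution in the class. Is this essentially the only method?

For encryption the answer is known. Dodis and Spencer~\cite{DS02} found a class that allows the perfect encryption of one bit and has no extractor. Bosley and Dodis~\cite{BD07} showed that this can only happen for very short messages. If a class of $n$-bit keys allows the encryption of $b$ bits, with $b$ somewhat larger than $\log n$, then nearly $b$ almost uniform bits can be extracted from it. They also gave classes without extractors that allow the encryption of about $\log n-\log\log n$ bits. They left open whether two-party secret sharing of long secrets implies extraction as well.

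The closest later work that we know is that of Aggarwal, Chung, Obremski and Ribeiro~\cite{ACOR22}. They proved that extraction does follow if the scheme is also leakage-resilient or non-malleable, and they studied reductions between different thresholds. In the other direction, Dodis, Pietrzak and Przydatek~\cite{DPP06} showed that sharing one bit does not imply encrypting one bit. As far as we know, all earlier examples of sharing without extraction are restricted to secrets of at most logarithmic length.

The purpose of this paper is to answer the question of Bosley and Dodis, and to determine how much randomness secret sharing does guarantee. The answer is negative, even for perfect privacy and for secrets whose length is a constant fraction of the length of the key.

Our point of departure is the work of Calude and Zimand~\cite{CZ08} on algorithmic independence. It rests on \emph{balanced tables}, colorings in which every large rectangle contains all the colors in about the right proportions. The color of a cell is then independent of each of its coordinates. They use such tables to produce independent strings. They also use them, through the extractor of~\cite{Zim07}, to show that no uniform procedure splits one weakly random sequence into two non-trivially independent ones, since such a procedure would lead to an extractor. Secret sharing asks for a weaker kind of independence, and we will see that only a trace of this implication survives. The tool that shows this is again a balanced table, which we use as the reconstruction function. It lets us pick the two shares from any two large sets, and these sets can be chosen so as to defeat a given extractor.

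We begin with two short examples. The first is a scheme with keys of length $2b+2$ whose private sources allow neither the extraction nor the encryption of one bit (Proposition~\ref{p:three}). The second shows that extraction fails for every access structure, with any number of parties (Theorem~\ref{t:access}).

These examples only force a constant bias, and the first one does admit a bit that is never too predictable. Our main result removes this possibility too. For every $\delta>0$, there is a two-party scheme with keys of length $O(b/\delta^7)$ for which every Boolean function of the key can be made constant with probability above $1-\delta$ (Theorem~\ref{t:main}). A polynomial dependence on $\delta$ is necessary (Theorem~\ref{t:weak}). Thus, for $2\log(n+2)\le b\le n^{0.99}$, what two-party secret sharing guarantees is a bit whose less likely value has probability $n^{-\Theta(1)}$.

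\subsection{Preliminaries}

Logarithms are in base 2. The secrets have $b\geq 1$ bits and are viewed as elements of the field $\F$ with $B=2^b$ elements. An \emph{interval} of $\F$ is a set of elements that are consecutive in lexicographical order. The \emph{density} of a subset of a finite set is its probability under the uniform distribution. We write $[P]$ for 1 if $P$ is true and 0 otherwise. For $z\in\real^2$, $|z|$ is the Euclidean norm, and inequalities between vectors are meant coordinatewise. The statistical distance of two distributions is the largest difference between the probabilities that they give to an event. Constants in $O(\cdot)$ are absolute unless stated otherwise.

We use the following classical results.

\begin{fact}\label{f:lp}
{\rm (Linear programming duality)} Let $K$ be a finite set, $W$ a linear subspace of $\real^K$, $g\in\real^K$ and $a\in\real$. If every probability distribution on $K$ that is orthogonal to $W$ gives $g$ an expectation of at most $a$, then there is $w\in W$ with $w\ge g-a$ pointwise.
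\end{fact}

\begin{fact}\label{f:lindsey}
{\rm (Lindsey's lemma, see~\cite{CG88})} Let $Q$ be a bilinear form of rank $\varrho$ on a product of two finite vector spaces over ${\rm GF}(2)$, and let $A,A'$ be subsets of these spaces with densities $a,a'$. Then, for uniform independent $\alpha,\beta$,
\[
\big|\E\,[\alpha\in A][\beta\in A'](-1)^{Q(\alpha,\beta)}\big|\le\sqrt{aa'2^{-\varrho}}.
\]
\end{fact}

\begin{fact}\label{f:hr}
{\rm (Hobby and Rice~\cite{HR65})} If $g_1,g_2$ are integrable real functions on an interval, there is a function $s$ with values $\pm1$ and at most two changes of sign such that $\int sg_1=\int sg_2=0$.
\end{fact}

\section{Defining private sources}

The model is that of~\cite{BD07,ACOR22}. The scheme is deterministic, and all the randomness is in the key.

\begin{definition}
A (two-party) {\rm scheme} consists of a finite set $K$ of keys, two functions $L(m,k)$ and $R(m,k)$, called the left and the right share, and a function $\Rec$ such that
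\[
\Rec(L(m,k),R(m,k))=m\qquad\mbox{for all } m\in\F,\ k\in K.
\]
The keys have length $n$ if $K$ has at most $2^n$ elements.
\end{definition}

\begin{definition}
A {\rm source} is a random variable $X$ with values in $K$. It is {\rm $\eta$-private} if, for all $m,m'$, the statistical distance between $L(m,X)$ and $L(m',X)$ is at most $\eta$, and the same holds for $R$. It is {\rm private} if it is $0$-private.
\end{definition}

\begin{definition}
The {\rm bias} of $f:K\to\{-1,1\}$ is the supremum of $|\E f(X)|$ over the private sources $X$. The function $f$ is {\rm $\delta$-unpredictable} if $\Prob(f(X)=c)\le1-\delta$ for every private source $X$ and both values $c$.
\end{definition}

In these terms, Bosley and Dodis ask whether every scheme for long enough secrets has a function with bias close to 0. No efficiency is required of this function. Our negative results use private sources only, so they hold all the more if $\eta$-private sources are allowed.

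\begin{remark}
{\rm One often takes $K=\{0,1\}^n$. Our schemes can be put in this form by fixing a code for each key and letting the other strings act as some fixed key. The negative results remain valid, because one can use sources supported on the codes.}
\end{remark}

\begin{remark}\label{r:enc}
{\rm A \emph{one-bit cipher} is a function $\Enc$ on $\{0,1\}\times K$ with $\Enc(0,k)\neq\Enc(1,k)$ for all $k$. Its \emph{error} is the supremum, over the private sources $X$, of the statistical distance between $\Enc(0,X)$ and $\Enc(1,X)$. A function with small bias gives a cipher with small error, by XOR.}
\end{remark}

\begin{remark}\label{r:access}
{\rm An \emph{access structure} on $t$ parties is a family of subsets of $\{1,\ldots,t\}$, called authorized, that is closed under supersets and contains the full set but not the empty one. A scheme for it gives one share to each party, so that for every key each authorized set can compute the secret from its shares. A source is private if the joint distribution of the shares of each unauthorized set does not depend on the secret.}
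\end{remark}

\subsection{Properties of private sources}

Privacy is a system of linear conditions on the distribution of the key, so it has a dual description. We call \emph{potential} a function of the form
\begin{equation}\label{e:pot}
w(k)=\sum_{m\in\F}\big(\varphi_m(L(m,k))+\psi_m(R(m,k))\big),
\end{equation}
where $\varphi_m$ and $\psi_m$ are real functions on the left and right shares such that $\sum_m\varphi_m$ and $\sum_m\psi_m$ are identically zero.

\begin{proposition}\label{p:dual}
\begin{itemize}
\item[\rm (a)] A source $X$ is private if and only if $\E w(X)=0$ for every potential $w$.
\item[\rm (b)] If $f$ is $\delta$-unpredictable, there are two potentials such that at every key both are at least $-1$ and one of them is at least $\delta$.
\end{itemize}
\end{proposition}

{\em Proof}. (a) If $X$ is private, then $\sum_m\E\varphi_m(L(m,X))=\E\sum_m\varphi_m(L(0,X))=0$, and similarly on the right. For the converse, let $\varphi_m$ be the indicator of a share, let $\varphi_{m'}=-\varphi_m$, and let all the other functions be zero. This shows that the share is equally likely for $m$ and $m'$. The right shares are handled in the same way.

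(b) The potentials form a linear space. By (a) and Fact~\ref{f:lp}, for each $c\in\{-1,1\}$ there is a potential that is at least $[f(k)=c]-(1-\delta)$ at every key $k$.~\QED

\section{Examples of schemes without extractors}

In the first example, the secret may be carried by the left share, by the right share, or by both. For $x,v\in\F$ we have three kinds of keys:
\[
\begin{array}{lll}
k_1(x,v):\quad & L=(x+m,\,v),\quad & R=(1,\,x),\\
k_2(v): & L=(*,\,v), & R=(2,\,v+m),\\
k_3(x,v): & L=(x+m,\,v), & R=(2,\,v+m).
\end{array}
\]
If $R=(1,x)$, the secret is $x$ plus the first entry of $L$. If $R=(2,y)$, it is $y$ plus the second entry of $L$. The keys have length $2b+2$.

\begin{proposition}\label{p:three}
For this scheme, every function $f:K\to\{-1,1\}$ has bias at least $1/3$, and every one-bit cipher has error at least $1/20$.
\end{proposition}

{\em Proof}. For $h:\F^2\to[-1,1]$ we define a measure $\mu_h$ on $K$. Each pair $(x,v)$ contributes mass $(1-h(x,v))/(3B^2)$ to each of $k_1(x,v)$ and $k_2(v)$, and mass $(1+h(x,v))/(3B^2)$ to $k_3(x,v)$. The total mass of $k_1(x,v)$ and $k_3(x,v)$ is the same for all $(x,v)$, and the left share of $k_2(v)$ does not involve $m$. Hence the distribution of the left share does not depend on $m$. Likewise, the total mass of $k_2(v)$ and all the keys $k_3(x,v)$ is the same for all $v$, and the right share of $k_1(x,v)$ does not involve $m$. So $\mu_h$ is a multiple of the distribution of a private source.

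Let $g$ be a real function with $|\E g(X)|\le\gamma$ for every private $X$. The total masses of $\mu_h$ and $\mu_{-h}$ add up to 2, so $\int g\,d\mu_h-\int g\,d\mu_{-h}\le2\gamma$. Taking for $h$ the sign of the expression between bars below, we get
\begin{equation}\label{e:three}
\E_{x,v}\,\big|g(k_3(x,v))-g(k_1(x,v))-g(k_2(v))\big|\le3\gamma.
\end{equation}
If $g$ has values $\pm1$, that expression is an odd integer, and thus $\gamma\ge1/3$.

Now consider a cipher with error $\gamma$. Let $e(k)$ be the vector, indexed by ciphertexts, with entry 1 at $\Enc(0,k)$, entry $-1$ at $\Enc(1,k)$, and zeros elsewhere. Call $(x,v)$ \emph{additive} if $e(k_3(x,v))=e(k_1(x,v))+e(k_2(v))$. For every 0--1 vector $\tau$, inequality~(\ref{e:three}) applies to $g(k)=\tau\cdot e(k)$. A non-zero integer vector has a non-zero scalar product with a random $\tau$ with probability at least $1/2$. Therefore at most a fraction $6\gamma$ of the pairs are not additive. Fix $v$ such that this holds for at most a fraction $6\gamma$ of the $x$.

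If $(x,v)$ is additive, comparing squared norms gives $e(k_1(x,v))\cdot e(k_2(v))=-1$. In any case this product is at most 2. Its average over $x$ is thus at most $-1+18\gamma$. On the other hand, $k_1(x,v)$ with $x$ uniform is a private source, and the entries of $e(k_2(v))$ lie in $[-1,1]$. So the average is at least $-2\gamma$, and $\gamma\ge1/20$.~\QED

\medskip

The parity argument is not tied to two parties.

\begin{theorem}\label{t:access}
For every access structure on $t$ parties and every $b$, there is a scheme with keys of length $O(b)$, the constant depending on $t$, for which every function $f:K\to\{-1,1\}$ has bias at least $3^{-t}$.
\end{theorem}

{\em Proof}. A \emph{seed} $z$ consists of $x=(x_1,\ldots,x_t)\in\F^t$ and the random bits needed to share $x$ by the scheme of~\cite{ISN87}. In that scheme, each minimal authorized set receives independent random vectors with sum $x$. A key is a pair $(U,z)$, where $U$ is an unauthorized set. Party $i$ receives its share of $x$ and the element $x_i+[i\notin U]\,m$.

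An authorized set recovers $x$, and hence the values $[i\notin U]\,m$ for its members. It is not contained in $U$, so these values determine $m$. For fixed $U$ and uniform $z$ the source is private, since the shares of $x$ held by an unauthorized set are independent of $x$.

In the following sums, $U$ and $U'$ range over the unauthorized sets. Put
\[
c_U=\sum_{U'\supseteq U}(-1)^{|U'\setminus U|},\qquad\Lambda=\sum_U|c_U|\le3^t.
\]
For an unauthorized set $S$,
\[
\sum_{U\supseteq S}c_U=\sum_{U'\supseteq S}\ \sum_{S\subseteq U\subseteq U'}(-1)^{|U'\setminus U|}=1.
\]
In particular $\sum_Uc_U=1$. By inclusion and exclusion, if $T$ is unauthorized and $S\subseteq T$, then
\begin{equation}\label{e:mobius}
\sum_{U:\,U\cap T=S}c_U=\sum_{S\subseteq S'\subseteq T}(-1)^{|S'\setminus S|}=[S=T].
\end{equation}

Let $N$ be the number of seeds. For a function $h$ from seeds to $[-1,1]$, give the key $(U,z)$ the mass $\mu_h(U,z)=(|c_U|+c_Uh(z))/(\Lambda N)$. The shares of an unauthorized set $T$ depend on $U$ only through $U\cap T$. The terms $|c_U|$ form a mixture of private sources. By~(\ref{e:mobius}), the terms $c_Uh(z)$ cancel in the distribution of these shares, except when $U\cap T=T$, and in that case the shares do not involve $m$. Thus $\mu_h$ is a non-negative multiple of the distribution of a private source.

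The masses of $\mu_h$ and $\mu_{-h}$ add up to 2. As in~(\ref{e:three}), a function $f$ with bias $\gamma$ satisfies $\E_z|\sum_Uc_Uf(U,z)|\le\Lambda\gamma$. The sum is odd because $\sum_Uc_U=1$. Hence $\gamma\ge1/\Lambda$.~\QED

\begin{remark}\label{r:quarter}
{\rm The scheme of Proposition~\ref{p:three} still contains a fair amount of randomness. Let $\chi$ be a non-trivial additive character of $\F$. Take $\varphi_m(y,v)=([m=0]-1/B)\chi(y)$ and $\psi_m(2,y)=2([m=0]-1/B)\chi(y)$, with value zero on the other shares. The resulting potential equals $\chi(x)$, $2\chi(v)$ and $\chi(x)+2\chi(v)$ on the three kinds of keys. Its absolute value lies between 1 and 3, and its expectation is zero under every private source. So its sign is $1/4$-unpredictable.}
\end{remark}

\section{Extracting a weakly random bit}

We return to two parties. Almost uniform bits are out of reach, but Remark~\ref{r:quarter} suggests two more modest questions about schemes for long secrets.

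\smallskip
{\bf Question (a)} Is there always a $\delta$-unpredictable function with $\delta$ inverse polynomial in the length of the key?

\smallskip
{\bf Question (b)} Is there always one with $\delta$ a positive absolute constant?
\smallskip

We answer the first question positively in Section~\ref{s:weak}, and the second negatively in Section~\ref{s:main}.

\subsection{If inverse polynomial unpredictability is enough}\label{s:weak}

Like the extractor in~\cite{BD07} and the tables in~\cite{CZ08}, the function below comes from a random coloring.

\begin{theorem}\label{t:weak}
For every scheme with keys of length $n$ and $2^b\ge(n+2)^2$, there is $f:K\to\{-1,1\}$ such that $\Prob(f(X)=c)\ge(n+2)^{-4}-\eta$ for every $\eta$-private source $X$ and both values $c$.
\end{theorem}

{\em Proof}. Fix a set $M$ of $N=(n+2)^2$ secrets and an element $m_0\in M$. For each key, the pairs of shares of these secrets are distinct, so one of the two shares takes at least $n+2$ values. Color the left and the right shares with 0 and 1 at random, by functions $\varphi$ and $\psi$. For a given key, the probability that both $\varphi(L(m,k))$ and $\psi(R(m,k))$ are constant on $M$ is at most $2^{-n-1}$. So we can fix colorings for which this happens for no key. Put
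\[
F(k)=\sum_{m\in M}\big(\varphi(L(m_0,k))-\varphi(L(m,k))\big),
\]
and define $G(k)$ in the same way from $\psi$ and $R$.

The non-zero terms of $F(k)$ all have the same sign, and so do those of $G(k)$. Hence $F(k)$ and $G(k)$ are not both zero. They are integers of absolute value at most $N-1$, so $w=NF+G$ satisfies $1\le|w|\le N^2-1$. Let $f$ be the sign of $w$. If $X$ is $\eta$-private, then $|\E w(X)|\le(N^2-1)\eta$. For $\pi=\Prob(f(X)=c)$, we get
\[
-(N^2-1)\eta\le\E\,cw(X)\le\pi(N^2-1)-(1-\pi),
\]
and thus $\pi\ge N^{-2}-\eta$.~\QED

\subsection{If constant unpredictability is required}\label{s:main}

The next theorem is the main result of the paper.

\begin{theorem}\label{t:main}
For every $b\ge1$ and every $\delta\in(0,1/2)$, there is a scheme for $b$-bit secrets, with keys of length $O(b/\delta^7)$, that has no $\delta$-unpredictable function. That is, for every $f:K\to\{-1,1\}$ there are a private source $X$ and a value $c$ with
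\[
\Prob(f(X)=c)>1-\delta.
\]
Sharing and reconstruction take time polynomial in the length of the key.
\end{theorem}

By Proposition~\ref{p:dual}, we must find, for any two potentials bounded below by $-1$, a key at which both are less than $\delta$. The key will keep the right share fixed for some secrets and the left share fixed for the others. By adjusting the proportion of the two groups, we make the contribution of one side cancel that of the other. This requires three lemmas.

The first provides the balanced table. Let $V=\F^D$, with the standard inner product $\ip{\cdot}{\cdot}$. The inner product is a well-known two-source extractor~\cite{CG88}, and it has been used to split secrets in leakage-resilient cryptography~\cite{DDV10}. For $\alpha=(\ell,\lambda_0,\lambda_1)$ and $\beta=(r,\rho_0,\rho_1)$ in $V^3$, define
\[
T(\alpha,\beta)=\big(\ip{\lambda_0}{r},\ \ip{\lambda_1}{r},\ \ip{\ell}{\rho_0},\ \ip{\ell}{\rho_1}\big)\in\F^4.
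\]

\begin{lemma}\label{l:table}
If the product of the densities of $A,A'\subseteq V^3$ exceeds $B^8/|V|$, then $T$ takes every value in $\F^4$ on $A\times A'$. The same holds for $A,A'\subseteq V$, with the inner product in place of $T$ and $\F$ in place of $\F^4$.
\end{lemma}

{\em Proof}. A non-trivial additive character of $\F^4$ has the form $z\mapsto(-1)^{{\rm Tr}(c\cdot z)}$, with some $c_i\ne0$. The form ${\rm Tr}(c\cdot T(\alpha,\beta))$ has rank at least $\log|V|$ over ${\rm GF}(2)$. Indeed, it is non-degenerate in the two vectors of the $i$-th inner product when the other four are set to zero. Let $a,a'$ be the densities. Expanding $[T(\alpha,\beta)=z]$ in characters and using Fact~\ref{f:lindsey}, we obtain
\[
\Prob(\alpha\in A,\ \beta\in A',\ T(\alpha,\beta)=z)\ge B^{-4}\big(aa'-B^4\sqrt{aa'/|V|}\big)>0.
\]
For the second statement, apply the first to $V\times A\times V$ and $A'\times V\times V$.~\QED

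\medskip

The second lemma chooses the proportion.

\begin{lemma}\label{l:plane}
Let $P,Q\subseteq\real^2$ be finite sets whose convex hulls both contain the origin. There are $p\in P$, $q\in Q$ and $\theta\in[0,1]$ such that $\theta p+(1-\theta)q\le0$.
\end{lemma}

{\em Proof}. If some point of $P\cup Q$ is $\le0$, take $\theta=1$ or $\theta=0$. Suppose there is no such point. For $z\in P\cup Q$, let $I(z)=\{t\in[0,1]\mid tz_1+(1-t)z_2\le0\}$. This set is either empty or a closed interval containing exactly one of 0 and 1.

The sets $I(p)$, $p\in P$, cover $[0,1]$, since the origin is in the convex hull of $P$. So among them are intervals $[0,s]$ and $[s',1]$ with $s'\le s$. In the same way, $Q$ provides $[0,t]$ and $[t',1]$ with $t'\le t$. We cannot have both $s<t'$ and $t<s'$. Hence there are $p\in P$ and $q\in Q$ with $I(p)\cup I(q)=[0,1]$.

If the segment from $p$ to $q$ missed the closed negative quadrant, a separating line would give a $t\in[0,1]$ outside both $I(p)$ and $I(q)$.~\QED

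\medskip

The third lemma realizes the proportion by a set with a short description. Its proof is the repeated halving familiar from necklace splitting~\cite{Alo87}.

\begin{lemma}\label{l:split}
Let $z_m\in\real^2$ and $|z_m|\le\zeta$ for all $m\in\F$, and let $\theta\in[0,1]$ and $j\ge1$. There is a partition of $\F$ into at most $4j+1$ intervals, and a union $C$ of some of them, such that
\[
\Big|\sum_{m\in C}z_m-\theta\sum_{m\in\F}z_m\Big|\le2j\zeta+2^{-j}\Big|\sum_{m\in\F}z_m\Big|.
\]
\end{lemma}

{\em Proof}. Represent the elements of $\F$ by consecutive unit cells of $S_0=[0,B)$, and let $z$ be the function equal to $z_m$ on the cell of $m$. For $i=1,\ldots,j$, apply Fact~\ref{f:hr} to the two coordinates of $z$, multiplied by the indicator of $S_{i-1}$. With at most two new cuts, this divides $S_{i-1}$ into sets $H_i$ and $S_i$, over each of which the integral of $z$ is $2^{-i}\sum_mz_m$.

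Choose digits $\theta_i\in\{0,1\}$ with $|\theta-\sum_{i\le j}\theta_i2^{-i}|\le2^{-j}$. Let $C'$ be the union of the $H_i$ with $\theta_i=1$, and let $C$ consist of those $m$ whose cell has its interior contained in $C'$. At most $2j$ cells have a cut in their interior, so the sum over $C$ differs from the integral over $C'$ by at most $2j\zeta$. These cells and the runs of whole cells between consecutive cuts give the partition.~\QED

\medskip

{\em Proof} of {\bf Theorem~\ref{t:main}.} Let $\eps=c_0\delta/\log(1/\delta)$, where $c_0$ is a sufficiently small absolute constant. Put $J=\lceil200\eps^{-6}\rceil$, and let $D$ be the least integer for which $V=\F^D$ satisfies
\begin{equation}\label{e:size}
|V|>B^{10}\eps^{-40}.
\end{equation}

\medskip
{\bf The scheme.} A share is an element of $V\times\F$ or an element of $\F$. We define
\[
\Rec((\ell,v),(r,u))=\ip{\ell}{r},\qquad\Rec((\ell,v),y)=y+v,\qquad\Rec(x,(r,u))=x+u.
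\]
There are three kinds of keys.
\begin{itemize}
\item A \emph{main key} consists of $u,v\in\F$ and a function $\kappa=(\kappa_1,\kappa_2):\F\to V\times V$. We require that $\ip{\kappa_1(m)}{\kappa_2(m)}=m$ for all $m$, and that $\F$ can be partitioned into at most $J$ intervals on each of which $\kappa$ is affine in $m$. The shares are $L=(\kappa_1(m),v)$ and $R=(\kappa_2(m),u)$.
\item A \emph{left auxiliary key} consists of $v\in\F$, two vectors $\ell_0,\ell_1\in V$, and a ${\rm GF}(2)$-linear map $\xi:\F\to\{0,1\}$. The shares are $L=(\ell_{\xi(m)},v)$ and $R=v+m$.
\item A \emph{right auxiliary key} consists, symmetrically, of $u$, $r_0$, $r_1$ and $\xi$. The shares are $L=u+m$ and $R=(r_{\xi(m)},u)$.
\end{itemize}
Reconstruction is correct for every key. Private sources exist: take left auxiliary keys with a fixed $\ell_0=\ell_1$ and uniform $v$. A vector has $O(b+\log(1/\eps))$ bits, so the keys have length $O(J(b+\log(1/\eps)))=O(b/\delta^7)$. The condition on $\kappa$ is a quadratic equation in $m$ on each interval, and it suffices to check it at three points of the interval. Thus keys can be recognized and used in polynomial time.

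Suppose, towards a contradiction, that there is a $\delta$-unpredictable function. Let $w=(w^1,w^2)$ be the pair of potentials from Proposition~\ref{p:dual}~(b). We write it in the form~(\ref{e:pot}), with $\varphi_m$ and $\psi_m$ taking values in $\real^2$. We will find a main key at which both coordinates of $w$ are less than $\delta$.

\medskip
{\bf Step 1: the auxiliary keys bound the potentials.} For $v\in\F$, let $\gamma(v)=\sum_m\psi_m(v+m)$. Since $\sum_m\psi_m=0$, we have $\sum_v\gamma(v)=0$. Since $\sum_m\varphi_m=0$, the value of $w$ at a left auxiliary key is
\begin{equation}\label{e:aux}
\gamma(v)+\sum_{m:\,\xi(m)=1}\big(\varphi_m(\ell_1,v)-\varphi_m(\ell_0,v)\big).
\end{equation}
Taking $\ell_0=\ell_1$ shows that both coordinates of $\gamma(v)$ are at least $-1$. Fix $v$ for which their sum is at most 0. Then both are at most 1. From now on we write $\varphi_m(\ell)$ for $\varphi_m(\ell,v)$.

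Let $x_m$ be one of the two coordinates of $\varphi_m(\ell_1)-\varphi_m(\ell_0)$. By~(\ref{e:aux}), $\sum_{\xi(m)=1}x_m\ge-2$. Exchanging $\ell_0$ and $\ell_1$ shows that this sum is also at most 2. As $\sum_mx_m=0$, we get $|\sum_m(-1)^{\xi(m)}x_m|\le4$ for every $\xi$. By Parseval's identity, $\sum_mx_m^2$ is the average of the squares of these sums, and so it is at most 16. Therefore
\begin{equation}\label{e:l2}
\sum_m|\varphi_m(\ell')-\varphi_m(\ell)|^2\le32\qquad\mbox{for all }\ell,\ell'\in V.
\end{equation}
Using the right auxiliary keys, we fix $u$ such that the same bound holds for $\psi_m(r)=\psi_m(r,u)$.

\medskip
{\bf Step 2: the contribution of one side has mean zero.} For $\alpha=(\ell,\lambda_0,\lambda_1)\in V^3$, put
\[
\lambda(m)=\lambda_0+m\lambda_1,\qquad d_m=\varphi_m(\lambda(m))-\varphi_m(\ell).
\]
Call $m$ \emph{heavy} for $\alpha$ if $|d_m|>\eps$. Let $p(\alpha)$ be the sum of the $d_m$ over the secrets that are not heavy. We claim that, for uniform $\alpha$,
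\begin{equation}\label{e:moments}
\E\,p(\alpha)=0,\qquad\E\,|p(\alpha)|^2\le(33/\eps)^2,\qquad\E\,(\mbox{number of heavy } m)\le32/\eps^2.
\end{equation}
For each $m$, the vectors $\lambda(m)$ and $\ell$ are independent and uniform. So $d_m$ has a symmetric distribution, which gives the first statement. Also, by~(\ref{e:l2}), $\sum_m\E(|d_m|^2\mid\ell)\le32$ for every $\ell$, which gives the third.

For the second statement, fix $\ell$. The vectors $\lambda(m)$ are pairwise independent, so the mean squared distance of $p(\alpha)$ from its conditional mean is at most 32. The conditional mean is the average, over $\ell'\in V$, of the sum of those differences $\varphi_m(\ell')-\varphi_m(\ell)$ that have norm at most $\eps$. All the differences together add up to zero. By~(\ref{e:l2}), those of norm greater than $\eps$ have total norm at most $32/\eps$. Hence $\E|p(\alpha)|^2\le32+(32/\eps)^2\le(33/\eps)^2$.

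For $\beta=(r,\rho_0,\rho_1)$ we define in the same way $\rho(m)$, $e_m=\psi_m(\rho(m))-\psi_m(r)$, the heavy secrets, and the sum $q(\beta)$. They satisfy the same estimates.

\medskip
{\bf Step 3: discarding exceptional triples.} Put $J_0=32\eps^{-6}$ and $\tau=\eps^{20}/B$. By~(\ref{e:l2}), the range of each $\varphi_m$ has diameter less than 6. So, for each $m$, we can partition $V$ into at most $\eps^{-15}$ \emph{left $m$-cells}, on each of which $\varphi_m$ varies by at most $\eps/J_0$ in norm. We define \emph{right $m$-cells} similarly from $\psi_m$. A cell is \emph{large} if its density is at least $\tau$.

We say that $\alpha=(\ell,\lambda_0,\lambda_1)$ is \emph{regular} if:
\begin{itemize}
\item[(i)] at most $J_0$ secrets are heavy for $\alpha$;
\item[(ii)] $|p(\alpha)|\le33\eps^{-3}$;
\item[(iii)] for every $m$, the left $m$-cell containing $\ell$ is large;
\item[(iv)] for every $m$, every large right $m$-cell contains some $r'$ with $\ip{\ell}{r'}=m$.
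\end{itemize}
By~(\ref{e:moments}), each of (i) and (ii) fails with probability at most $\eps^4$. Condition (iii) fails with probability at most $B\eps^{-15}\tau=\eps^5$. For a given $m$ and a given large right $m$-cell, Lemma~\ref{l:table} shows that the vectors $\ell$ violating (iv) have density at most $B^8/(\tau|V|)$. By~(\ref{e:size}), condition (iv) thus fails with probability at most $B\eps^{-15}B^8/(\tau|V|)\le\eps^5$.

Divide the plane into squares of diameter $\eps$, and group the regular triples according to the square that contains $p(\alpha)$. By (ii), there are at most $\eps^{-9}$ groups. We keep the groups of density at least $\tau$, and discard all the other triples. The discarded triples have density at most
\[
2\eps^4+2\eps^5+\eps^{-9}\tau\le3\eps^4.
\]
By~(\ref{e:moments}) and the Cauchy--Schwarz inequality, the mean $\bar p$ of $p(\alpha)$ over the triples that we keep has norm $O(\eps)$. We do the same for the triples $\beta$, with left and right exchanged, and obtain a mean $\bar q$ of norm $O(\eps)$.

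\medskip
{\bf Step 4: matching the two sides.} Apply Lemma~\ref{l:plane} to the points $p(\alpha)-\bar p$ and the points $q(\beta)-\bar q$, taken over the triples that we kept. It gives $\theta\in[0,1]$ and two groups $A$ and $A'$ such that, for all $\alpha\in A$ and $\beta\in A'$,
\begin{equation}\label{e:cancel}
\mbox{both coordinates of }\ \theta p(\alpha)+(1-\theta)q(\beta)\ \mbox{ are at most } O(\eps).
\end{equation}
By~(\ref{e:size}), $\tau^2>B^8/|V|$. So Lemma~\ref{l:table} gives $\alpha\in A$ and $\beta\in A'$ with $T(\alpha,\beta)=(0,1,0,1)$. This means that
\[
\ip{\lambda(m)}{r}=m\quad\mbox{and}\quad\ip{\ell}{\rho(m)}=m\qquad\mbox{for all } m.
\]

We now modify $\lambda$ at the heavy secrets. If $m$ is heavy for $\alpha$, let $\tilde\lambda(m)$ be a vector in the left $m$-cell of $\ell$ with $\ip{\tilde\lambda(m)}{r}=m$. It exists by (iii) for $\alpha$ and (iv) for $\beta$. For the other secrets, let $\tilde\lambda(m)=\lambda(m)$. Put $\tilde d_m=\varphi_m(\tilde\lambda(m))-\varphi_m(\ell)$. Define $\tilde\rho$ and $\tilde e_m$ symmetrically. Each of the at most $J_0$ modified terms on a side has norm at most $\eps/J_0$. Therefore
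\begin{equation}\label{e:repair}
|\tilde d_m|,\,|\tilde e_m|\le\eps,\qquad\Big|\sum_m\tilde d_m-p(\alpha)\Big|\le\eps,\qquad\Big|\sum_m\tilde e_m-q(\beta)\Big|\le\eps.
\end{equation}

\medskip
{\bf Step 5: the key.} Let $z_m=\tilde d_m-\tilde e_m$. Then $|z_m|\le2\eps$, and $|\sum_mz_m|\le70\eps^{-3}$ by (ii) and~(\ref{e:repair}). Let $C$ be the set given by Lemma~\ref{l:split} for these vectors, for $\theta$, and for $j=\lceil\log(70\eps^{-4})\rceil$. Define
\[
\kappa(m)=\begin{cases}(\tilde\lambda(m),\,r)&\mbox{if } m\in C,\\ (\ell,\,\tilde\rho(m))&\mbox{if } m\notin C.\end{cases}
\]
In both cases the inner product is $m$. Making each heavy secret an interval by itself, we see that $\kappa$ is affine on each of at most $4j+1+4J_0\le J$ intervals. So $k=(u,v,\kappa)$ is a main key.

Since $\sum_m\varphi_m(\ell)=\sum_m\psi_m(r)=0$, we have
\[
w(k)=\sum_{m\in C}\tilde d_m+\sum_{m\notin C}\tilde e_m=\sum_{m\in\F}\tilde e_m+\sum_{m\in C}z_m.
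\]
By the choice of $C$ and by~(\ref{e:repair}), this vector is within distance $O(j\eps)$ of $\theta p(\alpha)+(1-\theta)q(\beta)$. By~(\ref{e:cancel}), both coordinates of $w(k)$ are at most $O(\eps\log(1/\eps))$. This is less than $\delta$ if $c_0$ is small enough, which contradicts the choice of $w$.~\QED

\medskip

Together, Theorems~\ref{t:weak} and~\ref{t:main} describe the randomness that two-party secret sharing guarantees.

\begin{corollary}
Let $\delta(n,b)$ be the largest $\delta\le1/2$ such that every scheme for $b$-bit secrets with keys of length $n$ has a $\delta$-unpredictable function. If $b\ge2\log(n+2)$, then
\[
(n+2)^{-4}\le\delta(n,b)\le O\big((b/n)^{1/7}\big).
\]
\end{corollary}

{\em Proof}. The lower bound is Theorem~\ref{t:weak} with $\eta=0$. For the upper bound, apply Theorem~\ref{t:main} with $\delta$ a sufficiently large constant multiple of $(b/n)^{1/7}$. If this number is at least $1/2$, there is nothing to prove.~\QED

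\medskip

We have not tried to optimize the two exponents. We also leave open for which access structures with more than two parties the constant bias of Theorem~\ref{t:access} can be improved to a bias arbitrarily close to 1.

\end{document}
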